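\documentclass[a4paper,leqno,twoside]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Br}{{\rm Br}}
\newcommand{\Brd}{{\rm Brd}}
\newcommand{\abrd}{{\rm abrd}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\ch}{{\rm char}}

\title{On index-exponent relations over Henselian fields\\
with higher-dimensional local residue fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(K,v)$ be a Henselian field whose residue field $\widehat K$ is a
local field of arbitrary dimension, and let $p$ be a prime. We find the
index-exponent pairs of defectless central division $K$-algebras of
$p$-primary degrees. These are all the $p$-primary pairs if
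$p\neq\ch(\widehat K)$, or if $v$ is discrete or maximally complete. In
particular, an $m$-dimensional local field, $m\ge2$, whose last but one
residue field has characteristic $p$ has Brauer $p$-dimension exactly
$m-1$. The proof rests on a sharp bound for symbol lengths over
maximally complete fields of mixed characteristic.
\end{abstract}

\section{\bf Introduction}

Let $E$ be a field and $p$ a prime number. We write $\Br(E)$ for the
Brauer group of $E$, ${}_p\Br(E)$ for its subgroup killed by $p$, and
$d(E)$ for the class of finite-dimensional central division
$E$-algebras. An index-exponent $E$-pair is a pair $(\ind(D),\exp(D))$
with $D\in d(E)$. By primary decomposition, it is enough to know the
pairs whose entries are prime powers. The Brauer $p$-dimension
$\Brd_p(E)$ is the infimum of the integers $b\ge0$ such that
$\ind(D)\mid\exp(D)^b$ for all $D\in d(E)$ of $p$-primary degree. Its
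supremum over the finite separable extensions of $E$ is denoted by
$\abrd_p(E)$. We also put
$r_p(E)=\dim_{\mathbb F_p}H^1(E,\mathbb Z/p\mathbb Z)$.

Given a Henselian field $(K,v)$, possibly with $v$ trivial, let
$\widehat K$ be its residue field, $v(K)$ its value group, and
$\tau(p)=\dim_{\mathbb F_p}v(K)/pv(K)$. The valuation extends uniquely
to each $D\in d(K)$, and $D$ is called defectless if
$[D:K]=[\widehat D:\widehat K]\,|v(D):v(K)|$. The following is known
(see \cite{Dr}; \cite{TW}, Sect.~3.1; \cite{Ch2}, Lemma~3.4):

\medskip
(1.1) Every $D\in d(K)$ of $p$-primary degree is defectless in each of
these cases: (a) $p\ne\ch(\widehat K)$; (b) $(K,v)$ is maximally
complete; (c) $v(K)\cong\mathbb Z$.

\medskip
Chipchakov \cite{Ch1}, Theorem~1.1, has found the $p$-primary
index-exponent $K$-pairs when $\widehat K$ is a local field and
$p\ne\ch(\widehat K)$. We extend his theorem to local fields of every
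dimension, and to every prime. By an $m$-dimensional local field we
mean a field $K_m$ given with fields $K_{m-1},\dots,K_0$, where $K_i$ is
complete under a discrete valuation with residue field $K_{i-1}$, for
$i=1,\dots,m$. The last residue field $K_0$ is assumed finite unless we
say otherwise, so $K_1$ is a local field in the usual sense. In the
statement of our main result, $[x]$ is the integral part of $x$, and
$\sigma$, $r$ and $\mu(p,n)$ may be infinite.

\begin{theo}\label{main}
Let $(K,v)$ be a Henselian field whose residue field is an
$m$-dimensional local field $K_m$, $m\ge1$, and let $p$ be any prime.
Put $\sigma=\tau(p)+m-1$ and $r=r_p(K_1)$, and let $p^\nu$ be the number
of roots of unity of $p$-power order in $K_1$. For $n\in\mathbb N$, put
$\nu_n=\min\{n,\nu\}$ and
\[
\mu(p,n)=\begin{cases}
n, & \sigma=0,\\
n\min\{\sigma,r\}, & \sigma>0,\ \nu=0,\\
(n-\nu_n)\min\{\sigma,r-1\}+\nu_n[(\sigma+\min\{\sigma,r\})/2],
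 & \sigma>0,\ \nu>0.
\end{cases}
\]
Then, for $k,n\in\mathbb N$, there is a defectless $D\in d(K)$ with
$\ind(D)=p^k$ and $\exp(D)=p^n$ if and only if $n\le k\le\mu(p,n)$. In
each case of {\rm(1.1)}, these are all the nontrivial $p$-primary
index-exponent $K$-pairs, and $\Brd_p(K)=\mu(p,1)$.
\end{theo}

Theorem~1.1 of \cite{Ch1} is the case where $m=1$,
$p\ne\ch(\widehat K)$, $\tau(p)>0$ and $\Brd_p(K)<\infty$. If
$\ch(K_1)\ne p$, or if $\ch(K)=p$, Theorem~\ref{main} reduces to results
of \cite{Ch1} by standard arguments. The substance of the present paper
is the remaining case, $\ch(K)=0$ and $\ch(K_1)=p$. Here $\nu=0$ and
$r=\infty$, so for $\sigma>0$ the condition reads
\[ n\le k\le n(\tau(p)+m-1). \]
This case involves wild ramification, even when $\ch(\widehat K)=0$. We
deduce it from the following theorem, which places no restriction on the
rank of the valuation.

\begin{theo}\label{max}
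Let $(F,w)$ be a maximally complete field of characteristic $0$ with a
perfect residue field $\widehat F$ of characteristic $p$, and suppose
that $g=\dim_{\mathbb F_p}w(F)/pw(F)$ is finite. Put $g'=g$ if
$r_p(\widehat F)\ge g$, and $g'=g-1$ otherwise. Then:

{\rm(a)} Each class in $\Br(F)$ of exponent $p^n$ has a totally ramified
splitting field of degree dividing $p^{ng'}$; hence, $\Brd_p(F)\le g'$.

{\rm(b)} If $F$ contains a primitive $p$-th root of unity, then each
element of ${}_p\Br(F)$ is a sum of $g'$ classes of symbol algebras of
degree $p$. An element with no inertial splitting field is a sum of
$g-1$ such classes.
\end{theo}

The model for Theorem~\ref{max} is the following result in equal
characteristic. It is Proposition~3.5 of \cite{Ch1}, and is based on a
theorem of Aravire and Jacob \cite{AJ}.

\medskip
(1.2) If $(F,w)$ is maximally complete, $\ch(F)=p$, $\widehat F$ is
perfect and $0<g<\infty$, then $\Brd_p(F)=g'$, with $g$ and $g'$ defined
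as above.

\medskip
In mixed characteristic, earlier work leaves a gap of one unit already
for discrete valuations. Let $(K,v)$ be a Henselian discrete valued field
(an HDV-field) with $\ch(K)=0$, $\ch(\widehat K)=p$ and
$[\widehat K:\widehat K^p]=p^m>1$. Parimala and Suresh \cite{PS} showed
that $\Brd_p(K)\le2m$, and Bhaskhar and Haase \cite{BH} conjectured that
$m\le\abrd_p(K)\le m+1$. Chipchakov \cite{Ch2} proved that
$\Brd_p(K)\ge m$ and asked for exact formulae in basic classes of such
fields. Srimathy \cite{Sr} proved the conjectured upper bound for odd
$p$. When $\widehat K$ is an $m$-dimensional local field, the upper bound
$m+1$ holds for all $p$, by work of Khalin \cite{Kh} (see \cite{Ch1},
Proposition~4.4 and the comment following it). If moreover $m=1$, index
and exponent are known to coincide; see \cite{Ch3} and \cite{GIL}. To our
knowledge, the exact value has not been found for any $m\ge2$. Our
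results determine it.

\begin{coro}\label{hdv}
Let $(K,v)$ be an {\rm HDV}-field whose residue field is an
$m$-dimensional local field of characteristic $p$, $m\ge1$, with a
quasifinite (for instance, finite) or algebraically closed last residue
field. Then $\Brd_p(K)=\abrd_p(K)=m$. For $k,n\in\mathbb N$, the pair
$(p^k,p^n)$ is an index-exponent $K$-pair if and only if $n\le k\le nm$.
\end{coro}

Theorem~\ref{max} is proved with the help of the unit filtration of
$K_2(F)/p$, which Kato and Bloch--Kato \cite{BK} studied for discrete
valuations. In Section~3 we show that each nonzero element has a leading
term in this filtration. For dense value groups of rank one, this has
recently been proved, in all degrees and for all residue fields, by
Izquierdo, Lucchini Arteche and Manzano Flores \cite{ILM}. We need value
groups of arbitrary rank, and give a separate proof. The decisive step is
Proposition~\ref{key}. There we approximate a wildly ramified class by
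sums of $g-1$ symbols, and use its leading term to absorb each error that
would require a $g$-th symbol. Theorem~\ref{main} and
Corollary~\ref{hdv} are proved in Section~5.

Our terminology for valued division algebras is that of \cite{JW} and
\cite{TW}. We denote by $k_q(E)$ the Milnor group $K_q(E)/pK_q(E)$,
written additively, by $O_w$ the ring of a valuation $w$, and by
$F_{\rm ur}$ the maximal inertial extension of a Henselian field $F$.
Section~2 collects the results quoted in the proofs.

\section{\bf Preliminaries}

A valued field is maximally complete if it admits no proper extension
with the same value group and residue field, that is, no proper immediate
extension. We use the following classical facts (see \cite{W}, Sect.~31).

\medskip
(2.1) (a) Every valued field has a maximally complete immediate
extension. Complete discrete valued fields are maximally complete.
Maximally complete fields are Henselian, and their finite extensions are
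maximally complete.

(b) $(F,w)$ is maximally complete if and only if every chain of cosets of
$O_w$-submodules of $F$ has a nonempty intersection.

(c) Let $w$ be the composite of a valuation $w'$ of $F$ and a valuation
$\bar w$ of the residue field $\kappa$ of $w'$. If $w$ is maximally
complete, so is $\bar w$. If $w'$ and $\bar w$ are maximally complete, so
is $w$.

\medskip\noindent
The first part of (c) follows from (b) by pulling cosets back to
$O_{w'}$. For the second, coarsen an immediate extension of $(F,w)$. Its
residue field is immediate over $(\kappa,\bar w)$, hence equal to
$\kappa$, so the extension is immediate over $(F,w')$. We also recall
that $\dim w(F)/pw(F)$ does not change under finite extensions.

Let now $(K,v)$ be Henselian. For a character $\chi$ of the absolute
Galois group of $\widehat K$ and for $t\in K^*$, let $(\chi,t)$ be the
cyclic $K$-algebra defined by $t$ and the inertial lift of $\chi$. We use
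the same notation for its Brauer class.

\medskip
(2.2) (a) If $D\in d(K)$ is defectless and $K'/K$ is an immediate
extension, then $D\otimes_KK'\in d(K')$ (\cite{Mo}, Theorem~1).

(b) Suppose that $v(t_1),\dots,v(t_s)$ are linearly independent modulo
$pv(K)$, and that characters $\chi_1,\dots,\chi_s$ of orders
$p^{n_1},\dots,p^{n_s}$ generate a group of order $p^{n_1+\dots+n_s}$.
Then $\bigotimes_i(\chi_i,t_i)$ is a defectless division algebra of
exponent $\max_ip^{n_i}$, with value group
$v(K)+\sum_i\mathbb Zp^{-n_i}v(t_i)$ (\cite{JW}, Example~4.3 and
Theorem~5.15).

(c) Suppose that $\widehat K$ is perfect of characteristic $p$ and that
$v(t_1),\dots,v(t_s)$ give a basis of $v(K)/pv(K)$. Then each element of
${}_p\Br(K)$ split by $K_{\rm ur}$ equals $\sum_i(\chi_i,t_i)$, for some
$\chi_i\in H^1(\widehat K,\mathbb Z/p\mathbb Z)$.

\medskip\noindent
Statement (c) is the description of inertially split classes in
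\cite{JW}, Sect.~5, combined with the equality
${}_p\Br(\widehat K)=\{0\}$. From Milnor $K$-theory we need the theorems
of Merkurjev--Suslin (\cite{MS}, (11.5) and (12.2)) and of
Bloch--Kato--Gabber (\cite{BK}, Theorem~2.1).

\medskip
(2.3) (a) Let $E$ contain a primitive $p$-th root of unity. Sending
$\{a,b\}$ to the class of the symbol algebra $(a,b)_p$ defines an
isomorphism $k_2(E)\to{}_p\Br(E)$. If $\{a,b,c\}=0$ in $k_3(E)$, then $c$
is a reduced norm from $(a,b)_p$.

(b) If $\ch(E)=p$, then the map $d\log\colon k_q(E)\to\Omega^q_E$ is
injective.

\medskip
Both of our approximation arguments use the next lemma, a form of the
usual fixed point principle for spherically complete spaces. A box in
$F^s$ is a product of $s$ cosets of $O_w$-submodules of $F$.

\begin{lemm}\label{zorn}
Let $(F,w)$ be maximally complete, $X$ a nonempty subset of $F^s$, and
$\ell\colon X\to w(F)$ a function. Suppose that each $x\in X$ is assigned
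a box $N(x)$ with $x\in N(x)\subseteq X$, such that $\ell(y)\ge\ell(x)$
and $N(y)\subseteq N(x)$ whenever $y\in N(x)$. Then $\ell$ is constant on
$N(x)$, for some $x\in X$.
\end{lemm}

\begin{proof}
By (2.1)~(b), a chain of boxes $N(x)$ has a common point $y$, and $N(y)$
is then a lower bound for the chain. Zorn's lemma provides a minimal box
$N(x)$. If $y\in N(x)$, then $N(y)=N(x)$ contains $x$, so
$\ell(x)\ge\ell(y)\ge\ell(x)$.
\end{proof}

\section{\bf The unit filtration in mixed characteristic}

In this Section, $(F,w)$ is a Henselian field with $\ch(F)=0$ and
$\ch(\widehat F)=p$, containing a primitive $p$-th root of unity $\zeta$.
Put $\Gamma=w(F)$, $\lambda=\zeta-1$ and $\epsilon=pw(\lambda)$. Then
$(p-1)\epsilon=pw(p)$; in particular, $\epsilon\le2w(p)$. Let $U_0=F^*$,
and let $U_\gamma=\{u\in F\colon w(u-1)\ge\gamma\}$ for $\gamma\in\Gamma$,
$\gamma>0$. For $\gamma\ge0$, denote by $B_\gamma$ the subgroup of
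$k_2(F)$ generated by the symbols $\{u,y\}$ with $u\in U_\gamma$,
$y\in F^*$. Put $U_{\gamma+}=\bigcup_{\delta>\gamma}U_\delta$ and
$B_{\gamma+}=\bigcup_{\delta>\gamma}B_\delta$. The following rules are
familiar from the discrete case.

\medskip
(3.1) (a) For $a\in O_w$, the extension $F(\sqrt[p]{1+\lambda^pa})/F$ is
inertial, and its residue field is generated by a root of
$X^p-X-\hat a$. In particular, $U_{\epsilon+}\subseteq F^{*p}$ and
$B_{\epsilon+}=\{0\}$.

(b) $\{U_\gamma,U_\delta\}\subseteq B_{\gamma+\delta}$, for all
$\gamma,\delta\ge0$.

(c) If $x,y\in F^*$ have positive values, then
$\{1-x,1-y\}\equiv\{1-xy,x\}$ modulo $B_{w(xy)+}$.

\medskip\noindent
Indeed, the polynomial $\lambda^{-p}((1+\lambda X)^p-1)$ lies in $O_w[X]$
and reduces to $X^p-X$, which gives (a). The elements $(1-x)/(1-xy)$ and
$x(1-y)/(1-xy)$ have sum $1$, and the Steinberg relation for them expands
to
\[ \{1-x,1-y\}=\{1-xy,\,-x(1-y)(1-x)^{-1}\}. \]
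This proves (b), which is trivial if $\gamma$ or $\delta$ is zero. Since
$-1\in F^{*p}U_{0+}$, also for $p=2$, the same identity and (b) give (c).

The idea of the next proof, to test a class against a generic unit of
complementary level, comes from Kato's definition of the Swan conductor
\cite{Ka}.

\begin{lemm}\label{nonzero}
Let $x,t\in F^*$ have values linearly independent modulo $p\Gamma$, and
suppose that $0<w(x)<\epsilon$. Then $\{1-x,t\}\notin B_{w(x)+}$.
\end{lemm}

\begin{proof}
Let $E$ be a Henselization of the rational function field $F(T)$ with
respect to the Gauss valuation. Its value group is $\Gamma$ and its
residue field is $\widehat F(T)$. Put $u=1+\lambda^pT$ and
$z=-\lambda^pT/x$, so that $1-xz=u$ and $w(z)=\epsilon-w(x)>0$. By (3.1)
(a) and (c), $\{1-x,1-z\}=\{u,x\}$ in $k_2(E)$. By (3.1) (a) and (b),
multiplication by $\{1-z\}$ kills the image of $B_{w(x)+}$ in $k_2(E)$.

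Thus, if $\{1-x,t\}\in B_{w(x)+}$, then $\{u,x,t\}=0$ in $k_3(E)$. By
(2.3)~(a), $t$ is a reduced norm from the $E$-algebra $A=(u,x)_p$. Since
$X^p-X-T$ is irreducible over $\widehat F(T)$, (3.1)~(a) and (2.2)~(b)
show that $A$ is a division algebra with value group
$\Gamma+\mathbb Zw(x)/p$. Its nonzero reduced norms therefore have values
in $p\Gamma+\mathbb Zw(x)$. This contradicts the assumption on $w(t)$.
\end{proof}

For the rest of the Section, assume in addition that $(F,w)$ is maximally
complete, $\widehat F$ is perfect and $g=\dim\Gamma/p\Gamma<\infty$. Call
$t_1,\dots,t_g\in F^*$ a \emph{frame} if their values give a basis of
$\Gamma/p\Gamma$. For $I=(I_1,\dots,I_g)\in\{0,\dots,p-1\}^g$, write
$t^I=\prod_it_i^{I_i}$. The following statements hold for every frame.

\medskip
(3.2) (a) Each $y\in F^*$ lies in $c^pt^IU_{0+}$, for some $c\in F^*$ and
a unique $I$.

(b) If $\gamma>0$, each element of $B_\gamma$ is congruent modulo
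$B_{\gamma+}$ to a sum $\sum_i\{u_i,t_i\}$ with $u_i\in U_\gamma$. Each
element of $k_2(F)$ is congruent modulo $B_{0+}$ to a sum
$\sum_{i<j}n_{ij}\{t_i,t_j\}$ with $n_{ij}\in\mathbb Z$.

(c) If $\gamma\in p\Gamma$ and $0<\gamma<\epsilon$, then
$B_\gamma=B_{\gamma+}$.

\medskip\noindent
Here (a) holds because $\widehat F$ is perfect, and (b) follows from (a),
(3.1)~(b) and the relation $\{t_i,t_i\}=\{t_i,-1\}\in B_{0+}$. For (c),
note that $(1+c)^p\in(1+c^p)U_{\gamma+}$ when $pw(c)=\gamma$. By (a),
this yields $U_\gamma\subseteq F^{*p}U_{\gamma+}$.

\begin{lemm}\label{expand}
Let $t_1,\dots,t_g$ be a frame and $y\in F^*$. Then:

{\rm(a)} $y\in U_\epsilon\sum_Ic_I^pt^I$, for some $c_I\in F$ with
$w(c_I^pt^I)\ge w(y)$;

{\rm(b)} If $y\in U_\gamma$ and $0<\gamma\le\epsilon$, then
$y\in F^{*p}U_\epsilon(1+\sum_{I\ne0}c_I^pt^I)$, for some $c_I\in F$ with
$w(c_I^pt^I)\ge\gamma$.
\end{lemm}

\begin{proof}
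(a): For $\delta\in\Gamma$, let $M_\delta$ be the $O_w$-module of tuples
$c=(c_I)$ with $w(c_I^pt^I)\ge\delta$ for all $I$. Put $X=M_{w(y)}$,
$f(c)=\sum_Ic_I^pt^I$ and $\ell(c)=w(y-f(c))$. If (a) is false, then
$w(y)\le\ell(c)<w(y)+\epsilon$ for all $c\in X$. Fix $c\in X$, and put
$\delta=\ell(c)$ and $N(c)=c+M_\delta$. For $h\in M_\delta$ and $0<j<p$,
we have
\[
p\,w\Bigl(\binom pjc_I^{p-j}h_I^jt^I\Bigr)
\ge(p-1)\epsilon+(p-j)w(y)+j\delta>p\delta .
\]
Hence $w(f(c+h)-f(c)-f(h))>\delta$. It follows that $\ell\ge\delta$ on
$N(c)$, so the hypotheses of Lemma~\ref{zorn} hold. On the other hand,
(3.2)~(a) gives $h\in M_\delta$, with one nonzero entry, such that
$w(y-f(c)-f(h))>\delta$. Then $\ell(c+h)>\ell(c)$. As $c$ is arbitrary,
this contradicts Lemma~\ref{zorn}.

(b): Choose $c$ as in (a); then $f(c)\in U_\gamma$. The nonzero terms
$c_I^pt^I$ with $I\ne0$ have distinct positive values, none of them in
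$p\Gamma$. Therefore $c_0=1+h$ with $w(h)>0$, and $w(c_0^p-1)$ either
equals $pw(h)$ or is at least $\epsilon$. If the least value of a term
with $I\ne0$ were smaller than $\gamma$, it would equal $w(c_0^p-1)$,
which is impossible. It remains to divide $f(c)$ by $c_0^p$.
\end{proof}

\begin{prop}\label{level}
For each nonzero $\beta\in k_2(F)$, the set
$C=\{\gamma\in\Gamma\colon\gamma\ge0,\ \beta\in B_\gamma\}$ has a
greatest element.
\end{prop}

We call this element the \emph{level} of $\beta$.

\begin{proof}
Suppose the contrary. The set $C$ is an initial segment of
$\Gamma_{\ge0}$ properly containing $\{0\}$, and $\epsilon\notin C$, by
(3.1)~(a). We distinguish two cases.

\medskip
\emph{Case 1: $2\gamma\in C$ for all $\gamma\in C$.} Then
$\Delta=C\cup(-C)$ is a nonzero convex subgroup of $\Gamma$, and
$w(p)\notin\Delta$ because $\epsilon\le2w(p)$. Let $w'$ be the coarsening
of $w$ with value group $\Gamma/\Delta$. Its residue field $\kappa$ has
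characteristic $p$. By (2.1)~(c), $\kappa$ is maximally complete under
the induced valuation $\bar w$, which has value group $\Delta$ and
residue field $\widehat F$.

Choose $s_1,\dots,s_b\in\kappa^*$ whose values give a basis of
$\Delta/p\Delta$. The field $\kappa^p(s_1,\dots,s_b)$ is maximally
complete, by (2.1)~(a), and $\kappa$ is immediate over it, so the two
fields coincide. The monomials $s^J$, $0\le J_i<p$, have distinct values
modulo $p\Delta$, and thus form a basis of $\kappa$ over $\kappa^p$.
Consequently, the forms $ds_i/s_i$ are a basis of $\Omega^1_\kappa$.
Expanding $y\in\kappa$ in the monomials, one sees that the coordinates of
$dy$ have values at least $\bar w(y)$.

Choose $\pi_1,\dots,\pi_a\in F^*$ whose $w'$-values give a basis of
$\Gamma/\Delta$ modulo $p$. Let $V$ be the direct sum of
$\Omega^1_\kappa$ and a $\kappa$-space with basis $\xi_1,\dots,\xi_a$.
Define a homomorphism $\varphi\colon F^*\to V$ by
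\[
\varphi\Bigl(c^pu\prod_j\pi_j^{n_j}\Bigr)
=d\bar u/\bar u+\sum_jn_j\xi_j ,
\]
where $c\in F^*$ and $u$ is a $w'$-unit with residue $\bar u\in\kappa$.
We have $\varphi(x)\wedge\varphi(1-x)=0$ for $x\ne0,1$. Indeed, one
factor vanishes if $w'(x)>0$ or $w'(1-x)>0$, the factors are equal if
$w'(x)<0$, and otherwise both are multiples of $d\bar x$. Hence $\varphi$
induces a homomorphism $\varphi_2\colon k_2(F)\to\bigwedge^2_\kappa V$.

In the basis $ds_i/s_i$, $\xi_j$, the coordinates of $\varphi(x)$ have
nonnegative values for all $x\in F^*$. They have values at least $\gamma$
if $x\in U_\gamma$ and $\gamma\in C$. So the coordinates of
$\varphi_2(\beta)$ have values at least $\gamma$ for every
$\gamma\in\Delta$. This means that $\varphi_2(\beta)=0$.

Now write
\[
\beta=\sum_l\{x_l,y_l\}+\sum_j\{u_j,\pi_j\}
+\sum_{i<j}n_{ij}\{\pi_i,\pi_j\},
\]
with $w'$-units $x_l$, $y_l$, $u_j$. By (2.3)~(b), the equality
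$\varphi_2(\beta)=0$ implies that $p\mid n_{ij}$,
$\bar u_j\in\kappa^{*p}$, and $\sum_l\{\bar x_l,\bar y_l\}=0$ in
$k_2(\kappa)$. Let $R$ be the union of the groups $B_\gamma$ with
$\gamma>\Delta$. It contains every symbol $\{u,y\}$ with $w'(u-1)>0$, so
lifting units defines a homomorphism $k_2(\kappa)\to k_2(F)/R$. All three
sums therefore lie in $R$. Thus $\beta\in R$, contrary to the definition
of $\Delta$.

\medskip
\emph{Case 2: $2\gamma\notin C$ for some $\gamma\in C$.} Then
$0<\gamma<\epsilon$, and $\theta=\min\{2\gamma,\epsilon\}$ is not in $C$.
Fix a frame. We first bring $\beta$ to a normal form modulo $B_\theta$,
starting with a computation of the kind used in \cite{BK}, Sect.~4.

Consider a generator $\{1-x,y\}$ of $B_\gamma$, with $x\ne0$ and
$w(x)\ge\gamma$. By Lemma~\ref{expand}~(a), we may assume, modulo
$B_\theta$, that $y$ is a sum of nonzero terms $y_I=c_I^pt^I$ of values
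at least $w(y)$. Put $z=x/y$. Since
$1-zy\in U_{2\gamma}\prod_I(1-zy_I)$, the Steinberg relation gives
\[
\{1-x,y\}=-\{1-zy,z\}\equiv-\sum_I\{1-zy_I,z\}=\sum_I\{1-zy_I,t^I\}.
\]
Hence $\beta\equiv\sum_i\{u_i,t_i\}$, for some $u_i\in U_\gamma$.
Applying Lemma~\ref{expand}~(b) to each $u_i^{-1}$, we obtain
\begin{equation}\tag{3.3}
\beta\equiv\sum_{I\ne0}\sum_{i=1}^g\{1-c_{I,i}^pt^I,t_i\}
\pmod{B_\theta},
\end{equation}
where $c_{I,i}$ lies in the $O_w$-module
$P_I=\{c\in F\colon w(c^pt^I)\ge\gamma\}$.

The map $c\mapsto1-c^pt^I$ is a homomorphism $P_I\to U_\gamma/U_\theta$,
because $2\gamma\ge\theta$ and
$\gamma+w(p)\ge\min\{2\gamma,2w(p)\}\ge\theta$. Moreover,
\[ \sum_iI_i\{1-c^pt^I,t_i\}=\{1-c^pt^I,t^I\}=0. \]
So (3.3) remains valid if, for fixed $I$ and $c\in P_I$, each $c_{I,i}$
is replaced by $c_{I,i}-I_ic$. For every $I\ne0$, choose an index $j(I)$
with $I_{j(I)}\ne0$. As $I_{j(I)}$ is a unit of $O_w$, we can arrange
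that $c_{I,j(I)}=0$.

Since $\theta\notin C$, some element $c_{I,i}^pt^I$ has value less than
$\theta$. Let $x=c_{I,h}^pt^I$ have the least value $\delta$ among these
elements, and put $j=j(I)$; then $h\ne j$. By (3.3), $\delta\in C$. As
$C$ has no greatest element, $\beta\in B_{\delta+}$. The class of
$\delta$ modulo $p\Gamma$ determines $I$, so the terms of (3.3) with
other multi-indices lie in $B_{\delta+}$. Therefore
\[ \sum_{i\ne j}\{1-c_{I,i}^pt^I,t_i\}\in B_{\delta+}. \]
Let $E$ be obtained from $F$ by adjoining $p$-th roots of the $t_i$ with
$i\ne j,h$. Over $E$, the last sum becomes $\{1-x,t_h\}$. We have
$pw(E)=p\Gamma+\sum_{i\ne j,h}\mathbb Zw(t_i)$ and $I_j\ne0$, so $w(x)$
and $w(t_h)$ are linearly independent modulo $pw(E)$. Since
$0<\delta<\epsilon$, this contradicts Lemma~\ref{nonzero}, applied to
$E$.
\end{proof}

\section{\bf Brauer $p$-dimensions of maximally complete fields of mixed
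characteristic}

By (3.2)~(b), the leading term of a class can be written with $g$ symbols
whose second entries form a prescribed frame. The main result of this
Section shows that, outside $B_\epsilon$, the whole class can be written
with $g-1$ symbols if one of these entries is allowed to vary.

\begin{prop}\label{key}
Let $(F,w)$ satisfy the conditions of Theorem~\ref{max} and contain a
primitive $p$-th root of unity. Let $t_1,\dots,t_g$ be a frame and
$\alpha\in k_2(F)\setminus B_\epsilon$. Then $g\ge2$ and, after
renumbering the frame, there are $s,b_2,\dots,b_g\in F^*$ such that
\[ \alpha=\{b_2,s\}+\sum_{i=3}^g\{b_i,t_i\}. \]
\end{prop}

\begin{proof}
Let $\gamma<\epsilon$ be the level of $\alpha$. We first show that
$g\ge2$ and that, after renumbering, there are $\pi\in F^*$ and
$a_2,\dots,a_g\in U_\gamma$ with the following properties:

\medskip
(4.1) (a) $\pi,t_2,\dots,t_g$ is a frame, and
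$\alpha\equiv\sum_{i\ge2}\{a_i,t_i\}$ modulo $B_{\gamma+}$;

(b) For each $\delta>\gamma$ and $u\in U_\delta$, there is
$u_1\in U_{\delta-\gamma}$ such that $\{a_2,u_1\}\equiv\{u,\pi\}$ modulo
$B_{\delta+}$.

\medskip
Suppose that $\gamma=0$. Then $\alpha\equiv\sum_{i<j}n_{ij}\{t_i,t_j\}$
modulo $B_{0+}$, and some $n_{ij}$ is prime to $p$. We may assume that it
is $n_{12}$. Put $a_j=\prod_{i<j}t_i^{n_{ij}}$ and $\pi=a_2$. Then (a) is
clear, and (b) holds with $u_1=u^{-1}$.

Suppose that $\gamma>0$. By (3.2)~(c), $\gamma\notin p\Gamma$. Take
$\pi_0$ of value $\gamma$, and renumber so that $\pi_0,t_2,\dots,t_g$ is
a frame. By (3.2)~(b),
\[
\alpha\equiv\{1-x_1,\pi_0\}+\sum_{i\ge2}\{1-x_i,t_i\}\pmod{B_{\gamma+}},
\]
where $w(x_i)\ge\gamma$ for all $i$. The first symbol lies in
$B_{\gamma+}$. This is clear if $w(x_1)>\gamma$. If $w(x_1)=\gamma$, it
follows from (3.1)~(b), since the symbol equals $\{1-x_1,\pi_0/x_1\}$ and
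$\pi_0/x_1\in F^{*p}U_{0+}$. As $\alpha\notin B_{\gamma+}$, we have
$w(x_i)=\gamma$ for some $i\ge2$, say for $i=2$. Put $a_i=1-x_i$ and
$\pi=x_2$. Then (a) holds. For $u=1-y$, (3.1)~(c) gives (b) with
$u_1=1-y/\pi$. This proves (4.1).

Consider now the set
$X=t_2U_{0+}\times\prod_{i=2}^ga_iU_{\gamma+}$. For
$x=(s,b_2,\dots,b_g)\in X$, put
\[ S(x)=\{b_2,s\}+\sum_{i=3}^g\{b_i,t_i\}. \]
By (4.1)~(a) and (3.1)~(b), $\alpha-S(x)\in B_{\gamma+}$. Assume, for a
contradiction, that $S(x)\ne\alpha$ for all $x\in X$. By
Proposition~\ref{level}, $\alpha-S(x)$ then has a level $\ell(x)>\gamma$.
Fix $x$, put $\delta=\ell(x)$, and define
\[ N(x)=sU_{\delta-\gamma}\times\prod_{i=2}^gb_iU_\delta . \]
This is a box with $x\in N(x)\subseteq X$. For
$y=(su_1,b_2u_2,\dots,b_gu_g)\in N(x)$, we have
\[
S(y)-S(x)=\{b_2u_2,u_1\}+\{u_2,s\}+\sum_{i\ge3}\{u_i,t_i\}.
\]
Since $b_2u_2\in a_2U_{\gamma+}$, (3.1)~(b) shows that this element lies
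in $B_\delta$ and that
\begin{equation}\tag{4.2}
S(y)-S(x)\equiv\{a_2,u_1\}+\{u_2,s\}+\sum_{i\ge3}\{u_i,t_i\}
\pmod{B_{\delta+}}.
\end{equation}
In particular, $\ell(y)\ge\delta$, whence $N(y)\subseteq N(x)$. So the
hypotheses of Lemma~\ref{zorn} hold.

On the other hand, $\pi,s,t_3,\dots,t_g$ is a frame. By (3.2)~(b), there
are $u,u_2,\dots,u_g\in U_\delta$ with
\[
\alpha-S(x)\equiv\{u,\pi\}+\{u_2,s\}+\sum_{i\ge3}\{u_i,t_i\}
\pmod{B_{\delta+}}.
\]
Choose $u_1$ as in (4.1)~(b), and let $y\in N(x)$ be the point defined by
$u_1,\dots,u_g$. By (4.2), $\alpha-S(y)\in B_{\delta+}$, that is,
$\ell(y)>\ell(x)$. Thus $\ell$ is constant on no box $N(x)$, contrary to
Lemma~\ref{zorn}.
\end{proof}

\medskip
\emph{Proof of Theorem~\ref{max}.} Fix $t_1,\dots,t_g\in F^*$ whose
values give a basis of $w(F)/pw(F)$, and let $\beta\in{}_p\Br(F)$. We
first prove both assertions for $\beta$, with $n=1$ in (a).

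Suppose that $F_{\rm ur}$ splits $\beta$. By (2.2)~(c),
$\beta=\sum_{i=1}^g(\chi_i,t_i)$. If $r_p(\widehat F)<g$, the $\chi_i$
are linearly dependent, say $\chi_1=\sum_{i\ge2}n_i\chi_i$, and then
$\beta=\sum_{i\ge2}(\chi_i,t_it_1^{n_i})$. In either case, $\beta$ is a
sum of $g'$ cyclic classes whose second entries have values independent
modulo $pw(F)$. Adjoining a $p$-th root of each of these entries gives a
totally ramified splitting field of degree $p^{g'}$. If $F$ contains a
primitive $p$-th root of unity, the cyclic classes are symbols, by Kummer
theory.

Suppose now that $F_{\rm ur}$ does not split $\beta$. Let $F_1=F(\zeta)$,
where $\zeta$ is a primitive $p$-th root of unity. The field $F_1$ is
maximally complete with a perfect residue field. As $[F_1:F]$ divides
$p-1$, the $t_i$ form a frame of $F_1$, and
$(F_1)_{\rm ur}=F_1F_{\rm ur}$ does not split $\beta$. Let
$\alpha\in k_2(F_1)$ correspond to $\beta_{F_1}$ under (2.3)~(a). By
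(3.1)~(a), $\alpha\notin B_\epsilon$, so Proposition~\ref{key} applies to
$\alpha$. When $F_1=F$, this completes the proof of (b).

In general, number the frame as in Proposition~\ref{key}, and put
$L=F(\sqrt[p]{t_3},\dots,\sqrt[p]{t_g})$. This is a totally ramified
extension of $F$ of degree $p^{g-2}$. Over $LF_1$ the class $\beta$
becomes a single symbol, and $[LF_1:L]$ is prime to $p$. Hence $\beta_L$
is either zero or the class of some $A\in d(L)$ of degree $p$.

In the latter case, we claim that $w(A)\ne w(L)$. Otherwise
$[\widehat A:\widehat L]=p^2$, by (1.1)~(b). The centre of $\widehat A$
is perfect, so its Brauer group has no $p$-torsion, and $\widehat A$ is a
field separable over $\widehat L$. A lift of a primitive element of
$\widehat A/\widehat L$ then has degree at least $p^2$ over $L$, which is
impossible in $A$. This proves the claim. Any $a\in A^*$ with
$w(a)\notin w(L)$ generates a maximal subfield $L(a)$ of $A$ that is
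totally ramified over $L$. So $\beta$ has a totally ramified splitting
field of degree dividing $p^{g-1}$, and (a) holds for $n=1$.

Finally, let $p^n\beta=0$, with $n\ge2$. Choose a totally ramified
extension $M/F$ of degree dividing $p^{g'}$ that splits $p^{n-1}\beta$.
The field $M$ is maximally complete, with the same residue field and the
same $g$ as $F$, and $p^{n-1}\beta_M=0$. Assertion (a) follows by
induction on $n$. \qed

\section{\bf Proof of Theorem \ref{main}}

Let $(K,v)$ be Henselian with $\widehat K=K_m$. For $i=0,1$, denote by
$v_i$ the composite of $v$ with the discrete valuations of
$K_m,\dots,K_{i+1}$. It is a Henselian valuation with residue field
$K_i$. Its value group is an extension of the torsion-free group $v(K)$
by $\mathbb Z^{m-i}$, so
\begin{equation}\tag{5.1}
\dim_{\mathbb F_p}v_i(K)/pv_i(K)=\tau(p)+m-i .
\end{equation}
When $\ch(K_1)=p$, the finiteness of $K_0$ is not needed, and we prove a
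more general statement.

\begin{prop}\label{wild}
Let $(K,v)$ be a Henselian field whose residue field is an
$m$-dimensional local field $K_m$, $m\ge1$, with $\ch(K_1)=p$ and with an
arbitrary perfect last residue field $K_0$. Put $g=\tau(p)+m$. Let $g'=g$
if $g=\infty$ or $r_p(K_0)\ge g$, and $g'=g-1$ otherwise. Then, for
$k,n\in\mathbb N$, there is a defectless $D\in d(K)$ with $\ind(D)=p^k$
and $\exp(D)=p^n$ if and only if $n\le k\le ng'$.
\end{prop}

\begin{proof}
Suppose that $D$ exists. Then $n\le k$, and to prove that $k\le ng'$ we
may assume $g$ finite. Let $(F,v')$ be a maximally complete immediate
extension of $(K,v)$. By (2.2)~(a), $D\otimes_KF$ has index $p^k$, and
its exponent divides $p^n$. Let $w$ be the composite of $v'$ with the
discrete valuations of $K_m,\dots,K_1$. By (2.1), $(F,w)$ is maximally
complete. Its residue field is $K_0$, and $\dim w(F)/pw(F)=g$, by (5.1).
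Hence $\Brd_p(F)\le g'$, by Theorem~\ref{max} if $\ch(K)=0$, and by (1.2)
if $\ch(K)=p$. This gives $k\le ng'$.

Conversely, let $n\le k\le ng'$. Write $k=n_1+\dots+n_s$, where
$s\le g'$, $n_1=n$ and $1\le n_j\le n$ for all $j$. Put $i=0$ if
$r_p(K_0)\ge g$, and $i=1$ otherwise. By Artin--Schreier theory,
$r_p(K_1)=\infty$. So in both cases $r_p(K_i)\ge s$ and, by (5.1),
$\dim v_i(K)/pv_i(K)\ge s$.

As $\ch(K_i)=p$, the Galois group of the maximal $p$-extension of $K_i$
is a free pro-$p$-group (\cite{Se}, Ch.~II, 2.2). It therefore maps onto
$\prod_j\mathbb Z/p^{n_j}\mathbb Z$. Applying (2.2)~(b) to $(K,v_i)$, we
obtain $D\in d(K)$ of index $p^k$ and exponent $p^n$ that is defectless
for $v_i$.

It remains to check that $D$ is defectless for $v$. Let $e,f$ and
$e_i,f_i$ be the ramification index and the residue degree of $D/K$ for
$v$ and for $v_i$, respectively. The fundamental inequality, applied to
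the residue algebra of $(D,v)$ over $K_m$, gives $f\ge(e_i/e)f_i$. Hence
$[D:K]\ge ef\ge e_if_i=[D:K]$, as required.
\end{proof}

\medskip
\emph{Proof of Theorem~\ref{main}.} Suppose first that $\ch(K_1)=p$. Then
$\nu=0$ and $r=\infty$, so $\mu(p,n)=n\max\{1,\sigma\}$. Since
$r_p(K_0)=1$ and $g=\sigma+1$, the number $g'$ of Proposition~\ref{wild}
equals $\max\{1,\sigma\}$. That proposition gives the required
description.

Suppose next that $\ch(K_1)\ne p$. Then $r<\infty$ and
$\ch(\widehat K)\ne p$, so all algebras under consideration are
defectless. The Henselian field $(K,v_1)$ has the local residue field
$K_1$, and $\dim v_1(K)/pv_1(K)=\sigma$. If $\sigma=0$, the algebras in
$d(K)$ of $p$-primary degrees are the inertial lifts of those in
$d(K_1)$, and the pairs are $(p^n,p^n)$, by local class field theory. Let
$\sigma>0$. By \cite{Ch1}, Theorem~2.1, $\Brd_p(K)=\infty$ exactly when
$\sigma=\infty$ and $\nu>0$, that is, when $\mu(p,n)=\infty$. In this
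case all pairs with $n\le k$ occur, by \cite{Ch1}, Corollary~2.2, since
$K_1$ is not formally real. If $\Brd_p(K)<\infty$, the assertion is
\cite{Ch1}, Theorem~1.1, applied to $(K,v_1)$.

The last statement of the theorem follows from (1.1) and the inequality
$\mu(p,n)\le n\mu(p,1)$. \qed

\medskip
\emph{Proof of Corollary~\ref{hdv}.} Here $g=m+1\ge2$ and
$r_p(K_0)\le1$, so $g'=m$. Proposition~\ref{wild} and (1.1)~(c) give the
pairs and the equality $\Brd_p(K)=m$. Finite extensions of $K$ satisfy
the same hypotheses, so $\abrd_p(K)=m$. \qed

\begin{coro}\label{symbols}
Let $K_m$ be an $m$-dimensional local field with $m\ge2$ and
$\ch(K_1)=p$. Then $\Brd_p(K_m)=\abrd_p(K_m)=m-1$. Suppose in addition
that $K_m$ contains a primitive $p$-th root of unity. Then each element
of ${}_p\Br(K_m)$ is a sum of $m-1$ classes of symbol algebras of degree
$p$, and this number cannot be lowered. Every $D\in d(K_m)$ of exponent
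$p$ and degree $p^{m-1}$ is a tensor product of such algebras.
\end{coro}

\begin{proof}
The first assertion is Theorem~\ref{main} for the trivial valuation,
applied to $K_m$ and to its finite extensions. By (2.1), $K_m$ is
maximally complete under its valuation of rank $m$, so
Theorem~\ref{max}~(b) applies with $g'=m-1$. A class of exponent $p$ and
index $p^{m-1}$ exists, and it is not a sum of fewer symbols. The last
assertion follows by comparing degrees.
\end{proof}

\begin{rema}
The word ``defectless'' cannot be omitted from Theorem~\ref{main}.
Example~3.7 of \cite{Ch1}, with $Y_0=\mathbb F_p((t))$, gives a Henselian
field $E$ of characteristic $p$ with a local residue field, value group
$\mathbb Z^2$ and $\Brd_p(E)=\infty$. Let $K$ be a complete discrete
valued field of characteristic $0$ with residue field $E$. Inertial lifts
preserve index and exponent, so $\Brd_p(K)=\infty$. Yet the composite
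valuation of $K$ is Henselian, with a local residue field and
$\tau(p)=3$.
\end{rema}

\medskip
\emph{Conclusion.} Let $(K,v)$ be a Henselian field whose residue field
is a local field of any dimension. Theorem~\ref{main} and primary
decomposition give the complete list of index-exponent $K$-pairs whenever
$\ch(\widehat K)=0$, or $v$ is discrete, or $(K,v)$ is maximally
complete. In particular, they give this list for every higher-dimensional
local field, whatever the characteristics of its residue fields.

\end{document}
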